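\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\Reg}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\slope}{|\partial\F|_{L^2_+}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\um}{\underline{u}}

\title{\bf Uniqueness and non-uniqueness for gradient flows\\ under monotonicity constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract.}
We study the $L^2$-gradient flow of $\int_\Omega \frac1p|\nabla u|^p+w(u)-f(t)u\,dx$, with $w$ semiconvex, under the constraint that $u$ be non-decreasing in time. Negri and Kimura proved uniqueness of weak solutions for quadratic energies and left the general case open. We show that uniqueness holds for all data if and only if $p=2$. For $p=2$ we prove a Lipschitz stability estimate, with no restriction on the dimension or on the growth of $w$. For every $p\ne2$, in every dimension, we construct a bounded force, smooth away from one point of $\Omega$, for which infinitely many solutions start from zero. On the other hand, for every $p$ there is a minimal solution, and it is the only solution if $f$ is Bochner integrable with values in $L^\infty$.
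\end{small}

\section{Introduction}

Models of damage and fracture lead to evolutions which are monotone in time. Their energies are often not quadratic: double-well potentials appear in \cite{AE} and gradient terms of $p$-growth in \cite{KRZ}. Our prototype is
\begin{equation}\label{e.proto}
\F(t,u)=\E(u)-\la f(t),u\ra,\qquad \E(u)=\int_\Omega \tfrac1p|\nabla u|^p+w(u)\,dx ,
\end{equation}
with $u\in W^{1,p}_0$, $w$ semiconvex and $f\in L^2(0,T;L^2)$. Formally, its gradient flow under the constraint $\dot u\ge0$ is
\begin{equation}\label{e.pde}
\dot u=[\,\Delta_p u-w'(u)+f\,]_+ .
\end{equation}

Let us recall what is known about uniqueness. For $p=2$ and $w=0$, strong solutions are unique by Akagi and Kimura \cite{AK}; see also the earlier work \cite{GS}. For the Allen--Cahn potential, with $p=2$ and $f=0$, Akagi and Efendiev \cite[Theorem 3.2]{AE} prove uniqueness of strong solutions in dimension at most four, and of bounded strong solutions in any dimension. Comparison principles for related problems are available for viscosity solutions, under continuity assumptions on the data \cite{CD}, and for quasi-static evolutions obtained by time discretization \cite{Sato}. Doubly non-linear equations may also have several solutions; see \cite[\S3.1]{OSS} for an example with degenerate dissipation.

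The closest work is that of Negri and Kimura \cite{NK}. Following the theory of curves of maximal slope \cite{AGS}, they define weak solutions, called unilateral gradient flows, by an energy-dissipation inequality. Their main result \cite[Theorem 2.2]{NK} gives existence, uniqueness and the energy identity for quadratic $\E$ and every $f\in L^2(0,T;L^2)$. The proof of uniqueness uses an argument of Gigli \cite{Gigli} and requires the unilateral slope to be convex. In \cite[\S2.4]{NK} they observe that existence extends to \eqref{e.proto}, and leave uniqueness as an open problem.

\medskip
We solve this problem for all $p$ and $w$. If $p=2$, the theorem of Negri and Kimura holds for every semiconvex $w$, in a stronger, quantitative form. If $p\ne2$, uniqueness fails for every $w$, already in dimension one and for a bounded force. When $w=0$ it fails even among strong solutions of \eqref{e.pde}. Uniqueness is restored, for all $p$, if in addition $f$ belongs to the Bochner space $L^1(0,T;L^\infty)$. Thus, for bounded forces, the positive and the negative result are separated only by the strong measurability of $t\mapsto f(t)\in L^\infty$.

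The results are stated in \S\ref{s.state}. In \S\ref{s.slope} we derive a localized energy inequality, which serves as a substitute for the convexity of the slope. In \S\ref{s.L2} we construct the minimal flow and treat $p=2$, applying the localized inequality to the running maximum in time of the difference of two solutions. A similar argument, combined with an implicit Euler scheme, gives in \S\ref{s.reg} the uniqueness result for general $p$. The counter-example is in \S\ref{s.non}.

\section{Setting and statement of the main results}\label{s.state}

Let $\Omega\subset\R^d$ be open and bounded, with $d\ge1$, and let $1<p<\infty$. We write $\|\cdot\|$ and $\la\cdot,\cdot\ra$ for the norm and the scalar product of $L^2=L^2(\Omega)$, and $\wedge$, $\vee$ for minimum and maximum. Let $B$ be a bounded, measurable, symmetric and uniformly positive definite matrix field. Let $w:\Omega\times\R\to\R$ be a Carath\'eodory function such that, for some $L\ge0$,
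\[
z\mapsto w_L(x,z)=w(x,z)+\tfrac L2z^2\quad\text{is convex and non-negative.}
\]
No growth condition is imposed. Set
\[
\E(u)=\int_\Omega \tfrac1p(\nabla u\cdot B\nabla u)^{p/2}+w(x,u)\,dx\qquad\text{for }u\in W^{1,p}_0\cap L^2,
\]
and $\E=+\infty$ elsewhere in $L^2$. Let $D=\{\E<+\infty\}$ and $\F(t,u)=\E(u)-\la f(t),u\ra$. This class contains the quadratic energies of \cite{NK}, for which $p=2$ and $w=\frac12b(x)z^2$ with $b$ bounded, and all the energies of \cite[\S2.4]{NK}. Throughout the paper, initial data belong to $D$ and forces belong to $L^2(0,T;L^2)$.

For $u\in D$ the unilateral slope is
\[
\slope(t,u)=\limsup_{v\to u\text{ in }L^2,\ v\ge u}\frac{[\F(t,u)-\F(t,v)]_+}{\|v-u\|}.
\]

\begin{definition}[\cite{NK}]
A unilateral gradient flow, or simply a flow, with data $(u_0,f)$ is a curve $u\in H^1(0,T;L^2)$ with values in $D$ such that $u(0)=u_0$, $\dot u\ge0$ and, for every $t\in[0,T]$,
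\begin{equation}\label{e.edi}
\E(u(t))+\tfrac12\int_0^t\|\dot u\|^2+\slope^2(s,u(s))\,ds\le\E(u_0)+\int_0^t\la f,\dot u\ra\,ds .
\end{equation}
\end{definition}

By \eqref{e.edi}, flows belong to $L^\infty(0,T;W^{1,p}_0)$. It is convenient to work with the convex, lower semicontinuous functional $\G=\E+\frac L2\|\cdot\|^2:L^2\to[0,+\infty]$ and with its unilateral subdifferential \cite[Appendix B]{NK},
\[
\partial_+\G(u)=\{\xi\in L^2:\ \G(u+\phi)\ge\G(u)+\la\xi,\phi\ra\text{ for all }\phi\in L^2,\ \phi\ge0\},
\]
which we take to be empty if $u\notin D$. If $\xi\in\partial_+\G(u)$, then every $\xi'\in L^2$ with $\xi'\le\xi$ also belongs to $\partial_+\G(u)$.

\begin{definition}
A supersolution for $f$ is a function $V=v+c$, where $v\in H^1(0,T;L^2)$ and $c\ge0$ is an absolutely continuous function of time alone, such that $f+LV-\dot V\in\partial_+\G(v)$ a.e.\ in $(0,T)$.
\end{definition}

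The term $c$ allows for positive boundary values. We will see that every flow is a supersolution, with $c=0$.

\subsection{The case $f\in L^2(0,T;L^2)$}

\begin{theorem}\label{t.exist}
For all data $(u_0,f)$ there is a flow $\um$ such that $\um\le V$ for every non-decreasing supersolution $V$ with $V(0)\ge u_0$. In particular $\um$ is the minimal flow. If $v$ is any flow with data $(v_0,g)$, then
\begin{equation}\label{e.Linf}
\um(t)\le v(t)+e^{Lt}\|[u_0-v_0]_+\|_{L^\infty}+\int_0^te^{L(t-s)}\|[f-g]_+\|_{L^\infty}\,ds ,
\end{equation}
provided the last two terms are finite at $t=T$. Moreover, every flow $u$ satisfies \eqref{e.edi} with equality, and $\|\dot u(t)\|=\slope(t,u(t))$ for a.e.\ $t$.
\end{theorem}

The next two theorems show that, for the energies \eqref{e.proto}, uniqueness holds for all data if and only if $p=2$.

\begin{theorem}\label{t.two}
Let $p=2$. If $u$ and $v$ are flows with data $(u_0,f)$ and $(v_0,g)$, then
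\begin{equation}\label{e.stab}
\Big\|\sup_{0\le t\le T}[u(t)-v(t)]_+\Big\|_{H^1_0}\le C\Big(\|[u_0-v_0]_+\|_{H^1_0}+\|[f-g]_+\|_{L^2(0,T;L^2)}\Big),
\end{equation}
where the supremum is pointwise in $\Omega$ and $C$ depends only on $\Omega$, $B$, $L$ and $T$. In particular, the flow is unique and depends monotonically on the data.
\end{theorem}

\begin{theorem}\label{t.non}
Let $p\ne2$, let $B$ and $w$ be independent of $x$, and let $x_0\in\Omega$. There is $f\in L^\infty((0,T)\times\Omega)$, of class $C^\infty$ in $[0,T]\times(\Omega\setminus\{x_0\})$, for which there are infinitely many flows with data $(0,f)$. Moreover:
\begin{itemize}
\item[a)] if $d>2p/(p-1)$, then $f\in C^1([0,T];L^2)$;
\item[b)] if $w=0$ and $B$ is the identity, then all these flows are strong solutions, that is, $\Delta_pu\in L^2(0,T;L^2)$ and $\dot u=[\Delta_pu+f]_+$ a.e.
\end{itemize}
\end{theorem}

\subsection{The case $f\in L^1(0,T;L^\infty)$}

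Let $\Reg$ be the set of $f\in L^2(0,T;L^2)$ such that
\[
\inf_{\bar f}\int_0^T\|f(t)-\bar f(t)\|_{L^\infty}\,dt=0 ,
\]
where $\bar f$ ranges over the step functions from $[0,T]$ to $L^2$. Step functions are dense in Bochner spaces, so $\Reg$ contains $L^2(0,T;L^2)\cap L^1(0,T;L^\infty)$, and in particular $L^2(0,T;C(\overline\Omega))$. It also contains every time-independent $f\in L^2$.

\begin{theorem}\label{t.reg}
Let $1<p<\infty$, $u_0\in D$ and $f\in\Reg$. Then the flow with data $(u_0,f)$ is unique. In particular it satisfies \eqref{e.Linf}.
\end{theorem}

By Theorem \ref{t.non}, the class $\Reg$ cannot be replaced by $L^\infty((0,T)\times\Omega)$ nor, in high dimension, by $AC(0,T;L^2)$. We do not know whether $f\in AC(0,T;L^2)$ is sufficient when $p\ne2$ and $d\le2p/(p-1)$.

\subsection{Generalizations}

The proofs of Theorems \ref{t.exist} and \ref{t.reg} use only that $\G:L^2\to[0,+\infty]$ is convex and lower semicontinuous, and that it satisfies \eqref{e.sub} below. They therefore apply also to Neumann conditions and to fractional $p$-energies.

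\section{Energy and unilateral slope}\label{s.slope}

We begin with an inequality which is familiar from the theory of non-linear Dirichlet forms \cite{CG}.

\begin{lemma}
Let $u,v\in D$, let $c\ge0$ be a constant and let $\phi=[u-v-c]_+$. Then
\begin{equation}\label{e.sub}
\G(u-\phi)+\G(v+\phi)\le\G(u)+\G(v).
\end{equation}
In particular $u-\phi$ and $v+\phi$ belong to $D$, and
\begin{equation}\label{e.sub2}
\G(u)-\G(u\wedge(v+c))\ge\la\eta,[u-v-c]_+\ra\qquad\text{for every }\eta\in\partial_+\G(v).
\end{equation}
\end{lemma}

\begin{proof}
We have $\phi\in W^{1,p}_0\cap L^2$, and $\nabla\phi=0$ a.e.\ on $\{\phi=0\}$. On $\{\phi>0\}$ the gradients of $u-\phi$ and $v+\phi$ are $\nabla v$ and $\nabla u$, so the gradient terms on the two sides of \eqref{e.sub} agree. On the same set $u-\phi$ and $v+\phi$ lie between $v$ and $u$, and their sum is $u+v$. The convexity of $w_L$ then gives \eqref{e.sub}. Since $u-\phi=u\wedge(v+c)$, \eqref{e.sub2} follows.
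\end{proof}

\begin{lemma}\label{l.slope}
For $u\in D$ we have
\[
\slope(t,u)=\min\{\|\zeta\|:\ f(t)+Lu-\zeta\in\partial_+\G(u)\},
\]
where $\min\emptyset=+\infty$, and the minimizer is unique. If $u:[0,T]\to D$ is continuous in $L^2$, then $t\mapsto\slope(t,u(t))$ is measurable, and so is the minimizer $\zeta(t)$ on the set where it exists.
\end{lemma}

\begin{proof}
Let $H(\phi)=\G(u+\phi)-\G(u)-\la f(t)+Lu,\phi\ra$ for $\phi\ge0$, and $H=+\infty$ otherwise. This functional is convex, $H(0)=0$, and $\F(t,u+\phi)-\F(t,u)=H(\phi)-\frac L2\|\phi\|^2$ for $\phi\ge0$. Hence, for $0\le S<\infty$, the slope is at most $S$ if and only if $0$ minimizes $H+S\|\cdot\|$. By the sum rule for subdifferentials, this happens if and only if $-\zeta\in\partial H(0)$ for some $\zeta$ with $\|\zeta\|\le S$. This proves the formula. The minimizer is unique because $\partial H(0)$ is closed and convex.

Next, let $u_n\to u\in D$ in $L^2$ and $\xi_n\in\partial_+\G(u_n)$. For $y\in D$ with $y\ge u$, \eqref{e.sub2} gives
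\begin{equation}\label{e.closed}
\la\xi_n,y-u\ra\le\G(y)-\G(y\wedge u_n)+\|\xi_n\|\,\|u_n-u\|,
\end{equation}
and $\liminf_n\G(y\wedge u_n)\ge\G(u)$. So every weak limit point of $\xi_n$ belongs to $\partial_+\G(u)$. Consequently the slope along a continuous curve is lower semicontinuous on every compact set of times on which $f$ is continuous. By Lusin's theorem it is measurable. If the slope is also finite and continuous on such a set, then $\zeta$ is continuous there, by uniqueness of the minimizer. A second application of Lusin's theorem concludes the proof.
\end{proof}

As in \cite{NK}, we will use Riemann sums in the manner of \cite[Lemma 4.12]{DFT}.

\begin{lemma}\label{l.riemann}
Let $\xi\in L^2(a,b;L^2)$ and let $Z\subset[a,b]$ be negligible. There is a sequence of subdivisions $a=t_0<\dots<t_K=b$, with mesh tending to zero and $t_1,\dots,t_{K-1}\notin Z$, such that
\[
\sum_{k=1}^{K-1}\int_{t_{k-1}}^{t_{k+1}}\|\xi(s)-\xi(t_k)\|^2\,ds\to0 .
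\]
\end{lemma}

\begin{proof}
Extend $\xi$ by zero and take as interior nodes the points of $(\sigma+h\mathbb Z)\cap(a,b)$. They avoid $Z$ for a.e.\ $\sigma$. The mean of the sum over $\sigma\in(0,h)$ is at most $\frac1h\int_{-h}^h\|\xi(\cdot+r)-\xi\|^2_{L^2(\R;L^2)}\,dr$, which vanishes as $h\to0$.
\end{proof}

\begin{lemma}\label{l.chain}
Let $u\in H^1(a,b;L^2)$ be non-decreasing, with values in $D$, and let $\xi\in L^2(a,b;L^2)$ satisfy $\xi\in\partial_+\G(u)$ a.e. If $y\in D$ and $u(a)\le y\le u(b)$, then
\[
\G(y)-\G(u(a))\ge\int_a^b\la\xi,\partial_t(u\wedge y)\ra\,dt .
\]
\end{lemma}

\begin{proof}
Take subdivisions as in Lemma \ref{l.riemann}, with $\xi(t_k)\in\partial_+\G(u(t_k))$ at the interior nodes. Put $y_k=u(t_k)\wedge y$. Then $y_{k+1}\wedge u(t_k)=y_k$ and $[y_{k+1}-u(t_k)]_+=y_{k+1}-y_k$. By \eqref{e.sub2}, for $1\le k<K$,
\[
\G(y_{k+1})-\G(y_k)\ge\int_{t_k}^{t_{k+1}}\la\xi(t_k),\partial_t(u\wedge y)\ra\,dt .
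\]
Sum over $k$ and pass to the limit, using $y_K=y$ and $\liminf\G(y_1)\ge\G(u(a))$.
\end{proof}

\begin{proposition}\label{p.char}
Let $u\in H^1(0,T;L^2)$ be non-decreasing with $u(0)=u_0$, and put $\xi=f+Lu-\dot u$. Then $u$ is a flow if and only if
\begin{equation}\label{e.char}
\xi\in\partial_+\G(u)\ \text{ a.e.}\qquad\text{and}\qquad \G(u(t))\le\G(u_0)+\int_0^t\la\xi,\dot u\ra\,ds\ \text{ for every }t .
\end{equation}
In this case $\|\dot u\|=\slope(\cdot,u)$ a.e., and equality holds in \eqref{e.edi} and \eqref{e.char}. Moreover, if $0\le a<b\le T$ and $y\in D$ satisfies $u(a)\le y\le u(b)$, then
\begin{equation}\label{e.local}
\G(u(b))-\G(y)\le\int_a^b\la\xi,\partial_t[u-y]_+\ra\,dt .
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ be a flow and let $\zeta(t)$ be given by Lemma \ref{l.slope}. Inequality \eqref{e.edi} reads
\[
\G(u(t))+\tfrac12\int_0^t\|\dot u\|^2+\|\zeta\|^2\,ds\le\G(u_0)+\int_0^t\la f+Lu,\dot u\ra\,ds ,
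\]
so $\zeta\in L^2(0,T;L^2)$. Lemma \ref{l.chain} with $y=u(t)$ gives $\G(u(t))\ge\G(u_0)+\int_0^t\la f+Lu-\zeta,\dot u\ra\,ds$. Together they yield $\int_0^t\|\dot u-\zeta\|^2ds\le0$. Hence $\zeta=\dot u$ and both inequalities are equalities. Conversely, \eqref{e.char} and Lemma \ref{l.slope} give $\slope(\cdot,u)\le\|\dot u\|$ and then \eqref{e.edi}. To get \eqref{e.local}, subtract the inequality of Lemma \ref{l.chain} from the energy identity on $[a,b]$.
\end{proof}

We will use \eqref{e.local} on the intervals $I_k=[t_{k-1},t_k]$ of a subdivision. For $F\in L^2(0,T;L^2)$ let $(F)_k$ be the mean of $F$ over $I_k$. Since $0\le\partial_t[u-y]_+\le\dot u$, for $u(t_{k-1})\le y\le u(t_k)$ we have
\begin{equation}\label{e.mean}
\int_{I_k}\la F,\partial_t[u-y]_+\ra\,dt\le\la(F)_k,u(t_k)-y\ra+\int_{I_k}\|F-(F)_k\|\,\|\dot u\|\,dt .
\end{equation}
The last term does not depend on $y$, and its sum over $k$ tends to zero with the mesh.

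\section{Solutions for $f\in L^2(0,T;L^2)$}\label{s.L2}

\subsection{Obstacle problems}

For $\beta\in D$ let $\G_\beta(y)=\G(y)$ if $y\ge\beta$, and $\G_\beta(y)=+\infty$ otherwise. Its $L^2$-subdifferential satisfies $\partial\G_\beta(y)\subset\partial_+\G(y)$. We recall some classical facts from \cite[Chapter III]{Brezis}. Given $g\in L^2(a,b;L^2)$ and an initial value $y(a)$ in the domain of $\G_\beta$, there is a unique $y\in H^1(a,b;L^2)$ such that
\begin{equation}\label{e.obst}
g+Ly-\dot y\in\partial\G_\beta(y)\quad\text{a.e.\ in }(a,b).
\end{equation}
The function $\G(y(\cdot))$ is absolutely continuous, with derivative $\la g+Ly-\dot y,\dot y\ra$, and $y(t)$ depends on $y(a)$ with Lipschitz constant $e^{L(t-a)}$ in $L^2$. Finally, if $g$ is independent of time, then $k$ steps of the implicit Euler scheme with step $(t-a)/k$ converge to $y(t)$ in $L^2$ as $k\to\infty$ \cite{CL}.

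\begin{lemma}\label{l.comp}
Let $y$ solve \eqref{e.obst} with $y(a)=\beta$. If $V$ is a supersolution for $g$ and $V\ge\beta$ on $[a,b]$, then $y\le V$ on $[a,b]$.
\end{lemma}

\begin{proof}
Let $\phi=[y-V]_+$. Since $y\wedge V\ge\beta$, by \eqref{e.sub2} and \eqref{e.obst} we have
\[
\la g+LV-\dot V,\phi\ra\le\G(y)-\G(y\wedge V)\le\la g+Ly-\dot y,\phi\ra .
\]
Thus $\frac12\frac d{dt}\|\phi\|^2\le L\|\phi\|^2$. As $\phi(a)=0$, we get $\phi=0$.
\end{proof}

\subsection{The minimal flow}

\begin{lemma}\label{l.limit}
Let $f_n\to f$ in $L^2(0,T;L^2)$. Let $u_n\in H^1(0,T;L^2)$, not necessarily monotone in time, satisfy $u_n(0)=u_0$ and \eqref{e.char} with $\xi_n=f_n+Lu_n-\dot u_n$. If the sequence is monotone in $n$, then $u_n(t)$ converges in $L^2$ for every $t$. If the limit $u$ is non-decreasing in time, then it is a flow with data $(u_0,f)$.
\end{lemma}

\begin{proof}
By \eqref{e.char}, $\int_0^t\|\dot u_n\|^2ds\le2\G(u_0)+\int_0^t\|f_n+Lu_n\|^2ds$. By Gronwall's lemma $u_n$ is bounded in $H^1(0,T;L^2)$. Monotone convergence gives $u_n(t)\to u(t)$ in $L^2$. Hence $u_n\to u$ strongly in $L^2(0,T;L^2)$, while $\dot u_n\rightharpoonup\dot u$ and $\xi_n\rightharpoonup\xi=f+Lu-\dot u$. The inequality in \eqref{e.char} passes to the limit by lower semicontinuity.

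The product $\|\xi_n\|\,\|u_n-u\|$ tends to zero in $L^1(0,T)$, hence a.e.\ along a subsequence. For a.e.\ $t$, \eqref{e.closed} then gives
\[
\limsup_n\,\la\xi_n(t),y-u(t)\ra\le\G(y)-\G(u(t))\qquad\text{for all }y\in D,\ y\ge u(t).
\]
By Mazur's lemma, suitable convex combinations of the tails of $\xi_n$ converge to $\xi(t)$ in $L^2$ for a.e.\ $t$. Therefore $\xi\in\partial_+\G(u)$ a.e., and Proposition \ref{p.char} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.exist}]
Let $t_{n,k}=k2^{-n}T$ and $u_n(0)=u_0$. On $[t_{n,k},t_{n,k+1}]$ let $u_n$ solve \eqref{e.obst} with force $f$, and with obstacle and initial value both equal to $u_n(t_{n,k})$. Then $u_n$ satisfies \eqref{e.char}, and
\begin{equation}\label{e.nodes}
u_n(t)\ge u_n(t_{n,k})\qquad\text{for all }t\ge t_{n,k}.
\end{equation}
Let $V$ be a supersolution such that $V(0)\ge u_0$ and $V(t)\ge V(t_{n,k})$ whenever $t\ge t_{n,k}$. Lemma \ref{l.comp} and induction on $k$ give $u_n\le V$. This applies to $V=u_{n+1}$, and to every non-decreasing supersolution with $V(0)\ge u_0$. So $u_n$ increases to a limit $\um\in H^1(0,T;L^2)$ which lies below all the latter. By \eqref{e.nodes} and continuity, $\um$ is non-decreasing in time. By Lemma \ref{l.limit} it is a flow.

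If $c(t)$ is the sum of the last two terms in \eqref{e.Linf}, then $\dot c\ge Lc+[f-g]_+$. Hence $v+c$ is a non-decreasing supersolution for $f$, which proves \eqref{e.Linf}. The remaining assertions are contained in Proposition \ref{p.char}.
\end{proof}

Note that, by construction, the restriction of $\um$ to $[0,t]$ depends only on $u_0$ and on the restriction of $f$ to $(0,t)$.

\subsection{Uniqueness and stability for $p=2$}

\begin{proof}[Proof of Theorem \ref{t.two}]
Let $a(y,y')=\int_\Omega\nabla y\cdot B\nabla y'\,dx$ and $\Q(y)=\frac12a(y,y)$. Put
\[
z=u-v,\qquad \xi=f+Lu-\dot u,\qquad \eta=g+Lv-\dot v .
\]
Fix $t\in(0,T]$ and apply Lemma \ref{l.riemann} to $\eta$ on $[0,t]$, so that $\eta(t_k)\in\partial_+\G(v(t_k))$ for $1\le k<K$. Write $u_k=u(t_k)$, and similarly $v_k$ and $z_k$, and let $h_k=t_k-t_{k-1}$. For $1\le k<K$ define
\[
m_0=[z_0]_+,\qquad m_k=m_{k-1}\vee z_k,\qquad \phi_k=m_k-m_{k-1}.
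\]
On $\{\phi_k>0\}$ we have
\begin{equation}\label{e.phik}
m_k=z_k,\qquad \phi_k\le z_k,\qquad \phi_k\le z_k-z_{k-1}\le u_k-u_{k-1},
\end{equation}
where the last inequality holds because $v$ is non-decreasing.

The functions $u_k-\frac12\phi_k$ and $v_k+\frac12\phi_k$ lie between $v_k$ and $u_k$, and their sum is $u_k+v_k$. So they belong to $D$, and the convexity of $w_L$ gives
\begin{align*}
\G(u_k)-\G(u_k-\tfrac12\phi_k)+\G(v_k)-\G(v_k+\tfrac12\phi_k)
&\ge\tfrac12a(z_k,\phi_k)-\tfrac14a(\phi_k,\phi_k)\\
&=\tfrac12\big(\Q(m_k)-\Q(m_{k-1})\big).
\end{align*}
Here we used $a(z_k,\phi_k)=a(m_k,\phi_k)$, which follows from \eqref{e.phik}.

Since $u_{k-1}\le u_k-\frac12\phi_k\le u_k$, we can estimate $\G(u_k)-\G(u_k-\frac12\phi_k)$ by \eqref{e.local} and \eqref{e.mean}. Moreover $\G(v_k)-\G(v_k+\frac12\phi_k)\le-\frac12\la\eta(t_k),\phi_k\ra$. As $\sum_k\|\phi_k\|^2/h_k\le\int_0^T\|\dot u\|^2ds$, replacing $\eta(t_k)$ by $(\eta)_k$ produces a total error $o(1)$, by Lemma \ref{l.riemann}. Summing over $k$ we obtain
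\[
\Q(m_{K-1})-\Q(m_0)\le\sum_k\la(\xi-\eta)_k,\phi_k\ra+o(1).
\]
Let $F=[f-g]_++L[z]_+$. By \eqref{e.phik} and Young's inequality,
\[
\la(\xi-\eta)_k,\phi_k\ra\le\la(F)_k,\phi_k\ra-\frac{\|\phi_k\|^2}{h_k}\le\frac14\int_{I_k}\|F\|^2\,ds .
\]
Let $m(t)=\sup_{s\le t}[z(s)]_+$. For a.e.\ $x$ we have $|m(t)-m_{K-1}|\le(\max_kh_k)^{1/2}\|\dot z(\cdot,x)\|_{L^2(0,T)}$, so $m_{K-1}\to m(t)$ in $L^2$. Therefore $m(t)\in H^1_0$ and
\[
\Q(m(t))\le\Q([z_0]_+)+\frac12\int_0^t\|[f-g]_+\|^2+L^2\|[z]_+\|^2\,ds .
\]
By Poincar\'e's inequality $\|[z(t)]_+\|^2\le C\Q(m(t))$. Gronwall's lemma now gives \eqref{e.stab}.
\end{proof}

\section{Solutions for $f\in\Reg$}\label{s.reg}

\subsection{Comparison with vertical translations of a fixed profile}

\begin{lemma}\label{l.key}
Let $u$ be a flow with data $(u_0,f)$. Let $\psi\in D$ and $\eta\in L^2$ satisfy
\begin{equation}\label{e.static}
\G(y)-\G(\psi)\ge\la\eta,y-\psi\ra\qquad\text{whenever }\psi\le y\le\psi\vee u(T).
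\end{equation}
Let $c:[0,T]\to[0,\infty)$ be absolutely continuous and non-decreasing. Assume that $u_0\le\psi+c(0)$ and
\begin{equation}\label{e.speed}
f+L(\psi+c)-\eta\le\dot c\qquad\text{a.e.\ in }\{(t,x):\ u>\psi+c\}.
\end{equation}
Then $u\le\psi+c$ on $[0,T]$.
\end{lemma}

\begin{proof}
Let $z=u-\psi-c$, $\xi=f+Lu-\dot u$ and $F=(\xi-\eta)\wedge(L[z]_+-\dot z)$. Since $\dot c\ge0$, we have $(\xi-\eta)\wedge(-\dot u)\le F\le\xi-\eta$, so that $F\in L^2(0,T;L^2)$. By \eqref{e.speed}, $F=\xi-\eta$ a.e.\ on $\{z>0\}$.

Fix $t\in(0,T]$, let $h=t/K$ and $t_k=kh$, and denote by $u_k,c_k,z_k$ the values at $t_k$. Define
\[
m_0=\psi,\qquad m_k=m_{k-1}\vee(u_k-c_k),\qquad \phi_k=m_k-m_{k-1},\qquad y_k=u_k-\phi_k=u_k\wedge(m_{k-1}+c_k).
\]
Since $m_{k-1}\ge u_{k-1}-c_{k-1}$, we have $u_{k-1}\le y_k\le u_k$, and $\phi_k\le z_k-z_{k-1}$ on $\{\phi_k>0\}$. If $s\in I_k$ and $u(s)>y_k$ at some point, then there $y_k=m_{k-1}+c_k\ge\psi+c(s)$, so that $z(s)>0$. Hence, by \eqref{e.sub} and \eqref{e.local},
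\[
\G(m_k)-\G(m_{k-1})\le\G(u_k)-\G(y_k)\le\la\eta,\phi_k\ra+\int_{I_k}\la F,\partial_s[u-y_k]_+\ra\,ds .
\]
Sum over $k$, and use \eqref{e.static} with $y=m_K$ together with \eqref{e.mean}. As $K\to\infty$,
\[
0\le\sum_k\la(F)_k,\phi_k\ra+o(1)\le\sum_k\Big(L\la([z]_+)_k,\phi_k\ra-\frac{\|\phi_k\|^2}h\Big)+o(1).
\]
By Young's inequality $\sum_k\|\phi_k\|^2/h\le L^2\int_0^t\|[z]_+\|^2ds+o(1)$. Since $[z(t)]_+\le m_K-\psi=\sum_k\phi_k$, we conclude that
\[
\|[z(t)]_+\|^2\le tL^2\int_0^t\|[z]_+\|^2\,ds .
\]
Gronwall's lemma gives $z\le0$.
\end{proof}

\subsection{Comparison with a fixed obstacle problem}

For autonomous problems with $p=2$, the link between the monotonicity constraint and a fixed obstacle was found in \cite{AE} and \cite{NK}. The next proposition is a one-sided version of it, valid for every flow. The induction in its proof is modelled on the resolvent estimates of Crandall--Liggett \cite{CL} and B\'enilan \cite{Benilan}.

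\begin{proposition}\label{p.step}
Let $u$ be a flow on $[a,b]$ with force $f$. Assume that $f(t)\le\bar f+\gamma(t)$, where $\bar f\in L^2$ and $0\le\gamma\in L^1(a,b)$. Let $y$ solve \eqref{e.obst} with $g=\bar f$ and $y(a)=\beta=u(a)$. Then
\[
u(t)\le y(t)+\Gamma(t)\quad\text{on }[a,b],\qquad\text{where}\quad\Gamma(t)=\int_a^te^{L(t-s)}\gamma(s)\,ds .
\]
\end{proposition}

\begin{proof}
We may assume that $[a,b]=[0,T]$. Given $M>0$, put $\eta_0=\bar f+Lu(T)-M$. Let $\psi_0$ minimize $\G-\la\eta_0,\cdot\ra$ on the bounded, closed, convex set $\{\psi\in L^2:u_0\le\psi\le u(T)\}$. Comparison with $u_0$ shows that $M\int_\Omega(\psi_0-u_0)\,dx$ is bounded independently of $M$. By dominated convergence,
\begin{equation}\label{e.psi0}
\psi_0\to u_0\quad\text{in }L^2\quad\text{as }M\to\infty .
\end{equation}
For $\tau>0$ with $\tau L<1$, define $\psi_k\ge u_0$ by the implicit Euler scheme
\[
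\eta_k:=\bar f+L\psi_k-\frac{\psi_k-\psi_{k-1}}\tau\in\partial\G_{u_0}(\psi_k),\qquad k\ge1 .
\]
All the pairs $(\psi_k,\eta_k)$, $k\ge0$, satisfy \eqref{e.static}. Next, let $e_0(t)=Mte^{Lt}$ and
\[
\dot e_k=Le_k+\frac{e_{k-1}-e_k}\tau,\qquad e_k(0)=0,\qquad k\ge1 .
\]
Explicitly, $e_k(t)=Me^{Lt}\int_0^\infty[t-s]_+\,d\nu_k(s)$, where $\nu_k$ is the $k$-fold convolution of the exponential distribution with mean $\tau$. Thus $e_k$ is non-negative and non-decreasing. Since $\nu_k$ has mean $k\tau$ and variance $k\tau^2$, we have $e_k(k\tau)\le Me^{Lk\tau}\tau\sqrt k$.

We claim that $u\le\psi_k+c_k$ on $[0,T]$, where $c_k=\Gamma+e_k$. For $k=0$ this follows from Lemma \ref{l.key}, because
\[
f+L(\psi_0+c_0)-\eta_0\le\gamma+M+Lc_0\le\dot c_0 .
\]
If the claim holds for $k-1$, then $\psi_k-\psi_{k-1}\le e_{k-1}-e_k$ on the set $\{u>\psi_k+c_k\}$. On this set
\[
f+L(\psi_k+c_k)-\eta_k\le\gamma+Lc_k+\frac{e_{k-1}-e_k}\tau=\dot c_k ,
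\]
and Lemma \ref{l.key} gives the claim for $k$.

For fixed $t>0$ choose $\tau=t/k$, with $k$ large. Then $u(t)\le\psi_k+\Gamma(t)+Me^{Lt}t/\sqrt k$. As $k\to\infty$, $\psi_k$ converges to the value at time $t$ of the solution of \eqref{e.obst} with force $\bar f$, obstacle $u_0$ and initial value $\psi_0$. By \eqref{e.psi0}, this value converges to $y(t)$ as $M\to\infty$.
\end{proof}

It remains to approximate $f$ and to absorb the error in a function of time, as is done for Hamilton--Jacobi equations with measurable time dependence \cite{Ishii}.

\begin{proof}[Proof of Theorem \ref{t.reg}]
Let $u$ be a flow and let $\um$ be the minimal flow with the same data. Given a step function $\bar f$ such that $\gamma=\|f-\bar f\|_{L^\infty}$ is integrable, put $c(t)=2\int_0^te^{L(t-s)}\gamma(s)\,ds$. We show that $u\le\um+c$, by induction on the intervals $[a,b]$ on which $\bar f$ is constant.

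Assume that $u(a)\le\um(a)+c(a)$. By the energy identity, $u$ is a flow on $[a,b]$. Let $y$ and $\Gamma$ be as in Proposition \ref{p.step}. The function $c-\Gamma$ is non-negative and has derivative $L(c-\Gamma)+\gamma$. Hence $\um+c-\Gamma$ is a non-decreasing supersolution for $\bar f$ on $[a,b]$, and it lies above $u(a)$. Proposition \ref{p.step} and Lemma \ref{l.comp} give $u\le y+\Gamma\le\um+c$ on $[a,b]$.

Since $f\in\Reg$, we can make $c$ uniformly small. Hence $u\le\um$, and so $u=\um$.
\end{proof}

\section{Non-uniqueness for $p\ne2$}\label{s.non}

In this section we prove Theorem \ref{t.non}. After an affine change of variables we may assume that $B$ is the identity and $x_0=0$. Let $\kappa$ be the right derivative of $w_L$ at $0$, and set
\[
p'=\frac p{p-1},\qquad\theta=2^{-1/p'},\qquad A=\{\theta<|x|<1/\theta\}.
\]

The idea is that small, rapid oscillations change the conductivity $|\nabla u|^{p-2}$. A suitable force can therefore make the inner half of an annulus conduct much better than the outer half. The value of a solution on the inner sphere is then transmitted, with a small loss, across the inner half, and monotonicity in time preserves what has been gained. A sequence of such annuli, shrinking to the origin, carries outwards a growth which has no source.

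\subsection{A profile in an annulus}

The assumption $p\ne2$ is used only in the following lemma.

\begin{lemma}\label{l.pump}
For every $\eps>0$ there are $\delta>0$ and radial functions $\psi\in C^1(\R^d)$ and $\varphi\in C^1(\overline A)$, whose fluxes $|\nabla\psi|^{p-2}\nabla\psi$ and $|\nabla\varphi|^{p-2}\nabla\varphi$ are of class $C^\infty$, such that:
\begin{itemize}
\item[i)] $0\le\psi\le\eps$, and $\psi$ vanishes outside one of the shells $\{\theta<|x|<1\}$ and $\{1<|x|<1/\theta\}$;
\item[ii)] $\varphi\le0$ in $\overline A$, $\varphi\ge-2\eps$ for $\theta\le|x|\le1$, and $\varphi\le-6$ for $|x|=1/\theta$;
\item[iii)] $\Delta_p\varphi\ge\Delta_p\psi+\delta$ in $A$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $q=1/(p-1)$ and $j(y)=|y|^{q}\operatorname{sign}y$. We use the radial variable $s(r)=\int_\theta^r\varrho^{-q(d-1)}d\varrho$, in which the two shells become the intervals $J_1=[0,s(1)]$ and $J_2=[s(1),s(1/\theta)]$. If a radial function has derivative $j(Q(s))$ with respect to $s$, then its flux is $Q\,x/|x|^d$ and its $p$-Laplacian is $r^{1-d}s'(r)Q'(s)$.

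Let $J=J_1$ if $p>2$ and $J=J_2$ if $p<2$. Fix a smooth, odd, $1$-periodic function $\omega$ which is positive on $(0,\frac12)$ and vanishes to infinite order at $0$. Given $\Lambda>0$ and a positive integer $k$, put
\[
Q(s)=\Lambda\,\omega\big(k(s-\min J)/|J|\big)\ \text{ in }J,\qquad Q=0\ \text{ outside }J .
\]
Given $P_0>0$, let $P$ be the affine function which decreases from $2P_0$ to $P_0$ on $J_1\cup J_2$. Define
\[
\psi=\int_0^sj(Q),\qquad\varphi=-\eps+\int_0^sj(Q-P)=\psi-\eps-\int_0^sH(Q,P),
\]
where $H(y,P)=j(y)-j(y-P)$ is non-negative and increasing in $P$. Since $P'$ is a negative constant, iii) holds for some $\delta>0$. Moreover $\psi$ is non-negative, vanishes outside $J$, and is at most $C\Lambda^q/k$. It is therefore enough to find $P_0$ and $\Lambda$, independent of $k$, such that
\begin{equation}\label{e.contrast}
\int_{J_1}H(Q,2P_0)\,ds\le\eps,\qquad\int_{J_2}H(Q,P_0)\,ds\ge6 ,
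\end{equation}
and then to take $k$ large. For a constant $\bar P>0$ we have $H(0,\bar P)=\bar P^q$, while $\int_JH(Q,\bar P)\,ds=|J|\int_0^1H(\Lambda\omega,\bar P)$ does not depend on $k$.

If $p>2$, choose $P_0$ so large that the second inequality in \eqref{e.contrast} holds. Since $q<1$, the function $H(\cdot,2P_0)$ is bounded and vanishes at $\pm\infty$. By dominated convergence the first inequality holds for $\Lambda$ large.

If $p<2$, choose $P_0$ so small that the first inequality holds. Since $q>1$, the function $H(\cdot,P_0)$ diverges at $\pm\infty$. By Fatou's lemma the second inequality holds for $\Lambda$ large.
\end{proof}

\subsection{The force and the minimal flow}

Fix a $1$-periodic function $\chi:\R\to[0,1]$ such that $\chi$ and $\chi^{p-1}$ are smooth, $\chi=1$ on $[0.3,0.4]$ and $\chi=0$ on $[0,1]\setminus(\frac14,\frac12)$. Apply Lemma \ref{l.pump} with $\eps=1/(8\max|\chi'|)\le\frac14$, and set
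\[
\rho=\delta/120,\qquad r_n=\theta^n,\qquad S_n=\{r_{n+1}<|x|<r_n\},\qquad A_n=\{r_{n+1}<|x|<r_{n-1}\}.
\]
Since $r_n^{p'}=2^{-n}$, the $p$-Laplacian of $2^{-n}\psi(x/r_n)$ is $(\Delta_p\psi)(x/r_n)$, and likewise for $\varphi$. Choose $n_0$ such that $\{|x|\le r_{n_0-1}\}\subset\Omega$ and define
\[
\Psi(t,x)=\sum_{n\ge n_0}2^{-n}\chi(2^n\rho t)\,\psi(x/r_n).
\]
The terms are non-zero in disjoint shells. Hence $|\dot\Psi|\le\rho/8$ and $0\le\Psi\le\rho t/8$, and both $\Psi$ and its flux are Lipschitz in $x$. Our force is
\begin{equation}\label{e.force}
f=\kappa-\Delta_p\Psi=\kappa-\sum_{n\ge n_0}\chi(2^n\rho t)^{p-1}(\Delta_p\psi)(x/r_n).
\end{equation}
It is bounded, and smooth for $x\ne0$. The time derivative of the $n$-th term has $L^2$-norm at most $C2^nr_n^{d/2}$. This is summable if $d>2p'$, which proves assertion a).

We say that $[a,b]$ is an \emph{active interval of level $n$} if $2^n\rho\,[a,b]=[i+0.3,\,i+0.4]$ for some integer $i\ge0$. On such an interval $\chi(2^{n\pm1}\rho t)=0$, and therefore, for $n\ge n_0$,
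\begin{equation}\label{e.active}
f=\kappa-(\Delta_p\psi)(x/r_n)\qquad\text{in }[a,b]\times A_n .
\end{equation}

Fix $t_*\in(0,T]$ so small that $e^{Lt_*}\le\frac32$, $\rho t_*\le2^{-n_0}$ and
\begin{equation}\label{e.w}
w_L(z_2)-w_L(z_1)\le(\kappa+\tfrac\delta2)(z_2-z_1)\qquad\text{for }0\le z_1\le z_2\le\rho t_* .
\end{equation}

\begin{lemma}\label{l.slow}
The minimal flow with data $(0,f)$ satisfies $\um(t)\le\frac38\rho t$ for $t\le t_*$.
\end{lemma}

\begin{proof}
By convexity, and since $\Psi\ge0$, we have $f(t)\in\partial_+\G(\Psi(t))$. Let $c(t)=\frac\rho4\int_0^te^{Ls}ds-\frac\rho8t\ge0$ and $V=\Psi+c$. Then
\[
V\le\frac\rho4\int_0^te^{Ls}\,ds,\qquad\dot V\ge\frac\rho4(e^{Lt}-1)\ge LV\ge0 .
\]
So $V$ is a non-decreasing supersolution, and $\um\le V$ by Theorem \ref{t.exist}.
\end{proof}

\subsection{Faster flows}

\begin{lemma}\label{l.barrier}
Let $U$ be a flow with data $(0,g)$ and let $O\Subset\Omega$ be a ball or an annulus. Let $\Phi\in C^1([a,b]\times\overline O)$ have a flux which is Lipschitz in $x$, and assume that
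\[
\Phi\le\rho t_*,\qquad\dot\Phi-\Delta_p\Phi+\kappa+\tfrac\delta2\le g\qquad\text{in }(a,b)\times O .
\]
If $\Phi\le U$ at time $a$ and, in the sense of traces, on $[a,b]\times\partial O$, then $\Phi\le U$ in $[a,b]\times O$.
\end{lemma}

\begin{proof}
Let $\phi=[\Phi-U]_+$ in $O$ and $\phi=0$ elsewhere. On $\{\phi>0\}$ we have $0\le U<U+\phi=\Phi\le\rho t_*$. By \eqref{e.char}, the convexity of the gradient term and \eqref{e.w},
\[
\la g+LU-\dot U,\phi\ra\le\G(U+\phi)-\G(U)\le\int_O(-\Delta_p\Phi+\kappa+\tfrac\delta2)\phi\,dx\le\int_O(g-\dot\Phi)\phi\,dx .
\]
Since $U\ge0$, it follows that $\frac d{dt}\|\phi\|^2\le0$.
\end{proof}

Fix a starting time $\tau\in(0,t_*/2]$ and put $\ell(t)=\rho(t-\tau)$. Let
\[
M=\rho+d(4p')^{p-1}+\tfrac\delta2+\|f-\kappa\|_{L^\infty},\qquad f_N=f+M\,\mathbf 1_{\{t>\tau,\ |x|<r_N\}},
\]
and let $U_N$ be the minimal flow with data $(0,f_N)$. The perturbation vanishes in $L^2$ as $N\to\infty$, but the next estimate does not depend on $N$.

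\begin{lemma}\label{l.fast}
Let $N>n_0$. For $n_0-1\le n\le N+1$ and $t\le t_*$ we have
\begin{equation}\label{e.fast}
U_N(t)\ge\ell(t)-4\cdot2^{-n}\qquad\text{a.e.\ in }S_n .
\end{equation}
\end{lemma}

\begin{proof}
Write $U=U_N$. Since $U\ge0$, \eqref{e.fast} is trivial if $t\le\tau$ or $n=n_0-1$. Let $\bar t\in[\tau,t_*]$ be the largest time such that all the inequalities \eqref{e.fast} hold on $[0,\bar t\,]$. Assuming $\bar t<t_*$, we show that they hold beyond $\bar t$.

\medskip\noindent{\bf Step I.}
Let $n_0\le n\le N$. If no active interval of level $n$ has ended by time $\bar t$, then $\rho\bar t<0.4\cdot2^{-n}$ and \eqref{e.fast} is trivial near $\bar t$. Otherwise let $[a,b]$ be the last one with $b\le\bar t$, so that $\rho(\bar t-a)<1.1\cdot2^{-n}$. In $[a,b]\times A_n$ consider
\[
\Phi(t,x)=\ell(a)+2^{-n}\Big(\varphi(x/r_n)-2-6\,\frac{b-t}{b-a}\Big).
\]
Then $\Phi\le\rho t_*$ and $\dot\Phi=60\rho=\delta/2$. By Lemma \ref{l.pump} iii) and \eqref{e.active},
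\[
\dot\Phi-\Delta_p\Phi+\kappa+\tfrac\delta2\le f\le f_N .
\]
At time $a$, and on the outer sphere $|x|=r_{n-1}$, we have $\Phi\le\ell(a)-8\cdot2^{-n}$. On the inner sphere $|x|=r_{n+1}$ we have $\Phi\le\ell(a)-2\cdot2^{-n}$. Now use \eqref{e.fast} at time $a$ for the levels $n-1$, $n$ and $n+1$, together with $U(t)\ge U(a)$. It follows that $\Phi\le U$ on the parabolic boundary.

By Lemma \ref{l.barrier} and Lemma \ref{l.pump} ii), for all $t\ge b$,
\[
U(t)\ge U(b)\ge\ell(a)-(2+2\eps)2^{-n}\ge\ell(t)-\rho(t-a)-2.5\cdot2^{-n}\qquad\text{in }S_n .
\]
This implies \eqref{e.fast} as long as $\rho(t-a)\le1.5\cdot2^{-n}$. Hence there is $t'\in(\bar t,t_*]$ such that \eqref{e.fast} holds on $[0,t']$ for all $n_0\le n\le N$.

\medskip\noindent{\bf Step II.}
It remains to consider $n=N+1$. In $[\tau,t']\times\{|x|<r_N\}$ take $\Phi=\ell(t)-4|x|^{p'}$. Its flux is $-(4p')^{p-1}x$, so that $\dot\Phi-\Delta_p\Phi+\kappa+\frac\delta2\le f_N$ by the choice of $M$. At time $\tau$ we have $\Phi\le0\le U$. On $|x|=r_N$ we have $\Phi=\ell(t)-4\cdot2^{-N}\le U$ by Step I. Lemma \ref{l.barrier} gives $U\ge\Phi$, which implies \eqref{e.fast} in $S_{N+1}$ up to time $t'$. This contradicts the maximality of $\bar t$.
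\end{proof}

\begin{proof}[Proof of Theorem \ref{t.non}]
The forces $f_N$ decrease to $f$ and converge in $L^2(0,T;L^2)$. By \eqref{e.Linf} the sequence $U_N$ is non-increasing, and by Lemma \ref{l.limit} its limit $u^\tau$ is a flow with data $(0,f)$. Since $f_N=f$ up to time $\tau$, we have $u^\tau=\um$ on $[0,\tau]$. On the other hand, by Lemmas \ref{l.fast} and \ref{l.slow},
\[
u^\tau(2\tau)\ge\rho\tau-4\cdot2^{-n}>\tfrac34\rho\tau\ge\um(2\tau)\qquad\text{a.e.\ in }S_n,\text{ for all large }n .
\]
Thus the flows $u^\tau$ with $\tau=2^{-i}t_*$, $i\ge1$, are pairwise distinct. Assertion a) was proved after \eqref{e.force}.

To prove b), let $w=0$, take $L=0$, and let $u$ be any flow with data $(0,f)$. Given $0\le\phi\in C^\infty_c(\Omega)$, apply \eqref{e.local} on $[0,t]$ with $y=[u(t)-\phi]_+$. Since $\G(y)\le\G(u(t)-\phi)$ and $\xi\le\|f\|_{L^\infty}$, we get
\[
\G(u(t))-\G(u(t)-\phi)\le\|f\|_{L^\infty}\int_\Omega\phi\,dx .
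\]
Replace $\phi$ by $\sigma\phi$ and let $\sigma\to0^+$. Together with \eqref{e.char}, this gives
\[
f-\dot u\le-\Delta_pu\le\|f\|_{L^\infty}
\]
in the sense of distributions. Hence $\Delta_pu\in L^2(0,T;L^2)$. The chain rule \cite[Lemme 3.3]{Brezis} now gives $\frac d{dt}\G(u)=-\la\Delta_pu,\dot u\ra$, and the energy identity becomes $\int_0^T\la\dot u-\Delta_pu-f,\dot u\ra\,dt=0$. Both factors are non-negative, so their product vanishes a.e. This means that $\dot u=[\Delta_pu+f]_+$.
\end{proof}

\end{document}
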